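\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\begin{document}

\title{\bf Shear and Vanishing Complexity of Homologous Spheres in
Self-interacting Brans-Dicke Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines when a homologously evolving sphere can have
zero complexity in self-interacting Brans-Dicke gravity. For a
homogeneous scalar field and any potential, we find all such spheres
and show that none of them is dissipative. We then allow an
arbitrary scalar field. For positive coupling and any polynomial
potential (among others), we prove that a non-dissipative homologous
sphere with a regular center has zero complexity if and only if it
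is shear-free. Radiating stars of zero complexity do exist when the
scalar field is inhomogeneous, and we construct them for a finite
time interval with a Vaidya exterior. Finally, we derive an exact
law for the gradient of the complexity factor at the surface of a
non-dissipative star with a Schwarzschild exterior. It is concluded
that such a star can be complexity-free at no more than two instants
of its homologous collapse.
\end{abstract}

\section{Introduction}

The fate of a star is decided by several competing agents, among
them density inhomogeneity, pressure anisotropy and heat flow. A
single scalar that records their joint effect makes it possible to
compare self-gravitating systems and to single out the simplest
ones. Lopez-Ruiz et al. \cite{LMC} proposed a statistical measure of
complexity built from information and disequilibrium. Herrera
\cite{H} gave a relativistic definition for static spheres. His
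complexity factor is the structure scalar $Y_{TF}$, which arises in
the orthogonal splitting of the Riemann tensor \cite{split}.

Herrera et al. \cite{HDO} extended this definition to dynamical
spheres in general relativity (GR) and chose homologous motion as
the simplest pattern of evolution. They showed that a homologous
fluid is geodesic and that, without dissipation, it is shear-free
and has zero complexity. With dissipation, they found a large family
of shearing solutions of zero complexity. The same authors later
considered the weaker quasi-homologous condition \cite{QH}. Ivanov
\cite{Iv} solved the boundary condition for geodesic radiating stars
with shear.

Brans and Dicke \cite{BD} replaced the gravitational constant by a
scalar field $\Phi$, and the addition of a potential gives the
self-interacting Brans-Dicke (SBD) theory. Sharif and Majid studied
complexity in this theory for static \cite{SM0} and dynamical
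\cite{SM} spheres. They observed that the scalar field can support
shear in a non-dissipative homologous fluid, and inferred that it
increases complexity. For $\Phi=\Phi_0t^b$, they arrived at two
systems of equations for zero complexity, one with and one without
dissipation, which were left unsolved. Similar analyses have since
been carried out for cylinders \cite{SM2} and in other modified
theories \cite{other}. However, shear does not by itself imply
$Y_{TF}\neq0$, as the dissipative solutions of GR show. To our
knowledge, it has not been decided whether a shearing
non-dissipative homologous sphere can be complexity-free in SBD
gravity, or whether the dissipative problem has any solution.

A scalar field also restricts the matching of a star to its
exterior. In $f(\cR)$ gravity, which corresponds to zero Brans-Dicke
coupling, the junction conditions \cite{Sen} obstruct the
Oppenheimer-Snyder model \cite{Gos}. Recently, Chakrabarti et al.
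\cite{Cha} extended this obstruction to a class of generalized
Vaidya exteriors. These collapse results concern homogeneous
interiors.

In this paper, we answer both questions and replace the qualitative
stability discussion of \cite{SM} by an exact formula. The paper is
organized as follows. Section \textbf{2} contains the field
equations and junction conditions. The complexity factor of a
homologous sphere is evaluated in section \textbf{3}. In section
\textbf{4}, we obtain all solutions with a homogeneous scalar field.
Section \textbf{5} treats an arbitrary scalar field and contains the
main result. Stability of the complexity-free state is examined in
section \textbf{6}, and the last section collects our findings.

\section{Field Equations and Matter Variables}

We work with the action ($8\pi G_0=1$)
\begin{equation}\nonumber
I=\int\sqrt{-g}\Big(\Phi\cR-\frac{\omega}{\Phi}\Phi_{,\mu}\Phi^{,\mu}
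-V(\Phi)+L_m\Big)d^4x,
\end{equation}
where $\cR$ is the Ricci scalar and $\omega\neq-\frac32$ is the
constant coupling parameter. All fields are smooth and $\Phi>0$.
With $V_\Phi=dV/d\Phi$, the field and wave equations are
\begin{gather}\label{field}
\Phi G_{\mu\nu}=T_{\mu\nu}+\Phi_{;\mu\nu}-g_{\mu\nu}\Box\Phi
+\frac{\omega}{\Phi}\Big(\Phi_{,\mu}\Phi_{,\nu}
-\frac{g_{\mu\nu}}{2}\Phi_{,\alpha}\Phi^{,\alpha}\Big)
-\frac{V}{2}g_{\mu\nu},\\\nonumber
(2\omega+3)\Box\Phi=T^\mu_\mu+\Phi V_\Phi-2V.
\end{gather}
Eliminating $T^\mu_\mu$ through the trace of Eq.(\ref{field}), the
wave equation becomes
\begin{equation}\label{wave}
\cR+2\omega\Box\varphi+\omega\varphi_{,\mu}\varphi^{,\mu}=V_\Phi,
\qquad\varphi=\ln\Phi.
\end{equation}
The interior is described in comoving co-ordinates by
\begin{gather*}
ds^2=-A^2dt^2+B^2dr^2+R^2(d\theta^2+\sin^2\theta d\phi^2),\\
T_{\mu\nu}=(\rho+p_\perp)u_\mu u_\nu+p_\perp g_{\mu\nu}
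+(p_r-p_\perp)s_\mu s_\nu+q(s_\mu u_\nu+u_\mu s_\nu),
\end{gather*}
where $u^\mu$ is the 4-velocity, $s^\mu$ is the unit radial vector
and $q$ is the heat flux. As in \cite{HDO,SM}, no equation of state
is prescribed. Hence any pair $(g_{\mu\nu},\Phi)$ obeying
Eq.(\ref{wave}) is a solution, with a conserved source given by
Eq.(\ref{field}).

In sections \textbf{5.2} and \textbf{6}, the fluid is bounded by a
surface $\Sigma$ at $r=r_\Sigma$ and matched, as in \cite{SM}, to
the Vaidya spacetime of mass $M$. We take the exterior scalar field
to be a constant $\Phi_e$ with $V(\Phi_e)=V_\Phi(\Phi_e)=0$.
Continuity of $\Phi$ and its gradient, together with the Darmois
conditions \cite{San}, requires that $M$ equals the Misner-Sharp
mass at $\Sigma$ and
\begin{equation}\label{junc}
\Phi=\Phi_e,\qquad\Phi'=0,\qquad G_{\mu\nu}(s^\mu+u^\mu)s^\nu=0
\qquad\text{on }\Sigma.
\end{equation}
The last relation is the usual condition $p_r=q$. Prime and dot
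stand for $\partial_r$ and $\partial_t$, respectively.

\section{Complexity Factor and Homologous Evolution}

The evolution is homologous if $R$ is separable and the velocity
$\dot R/A$ is proportional to $R$ at each instant \cite{HDO,SM}.
Then $A'=0$, and the co-ordinates can be chosen so that
\begin{equation}\nonumber
A=1,\qquad R=a(t)r,\qquad B=a(t)\beta(t,r).
\end{equation}
A regular center requires $\beta(t,0)=1$. We introduce
\begin{gather*}
D=\partial_t,\quad S=\frac1B\partial_r,\quad H=\frac{\dot a}{a},
\quad h=\frac{\dot B}{B},\quad\kappa=\frac{SR}{R}=\frac1{rB},\\
x=D\varphi,\quad y=S\varphi,\quad n=1+\omega,\quad
\lambda=n-\tfrac12.
\end{gather*}
The expansion and shear scalars are $\Theta=h+2H$ and
$\sigma=h-H=\dot\beta/\beta$, and
\begin{equation}\nonumber
SD=(D+h)S,\qquad D\kappa=-h\kappa,\qquad Sh=S\Theta=S\sigma.
\end{equation}

The complexity factor is the difference between the radial and
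transverse eigenvalues of
$Y_{\mu\nu}=\cR_{\mu\alpha\nu\gamma}u^\alpha u^\gamma$. We evaluate
it directly from this definition, which depends only on the metric
and $u^\mu$, and do not use the expanded expressions of \cite{SM}.
This gives
\begin{equation}\label{Y}
Y_{TF}=\frac{\ddot R}{R}-\frac{\ddot B}{B}
=-(\dot\sigma+2H\sigma+\sigma^2)
=-\frac{D(a^2\dot\beta)}{a^2\beta}.
\end{equation}
The other curvature quantities that we need are
\begin{gather}\nonumber
G_{\mu\nu}u^\mu s^\nu=2\sigma\kappa,\qquad G_{\mu\nu}s^\mu s^\nu
=\kappa^2-2\dot H-3H^2-\frac1{R^2},\\\label{ricci}
\cR=6\dot H+12H^2+4H\sigma-2Y_{TF}-4S\kappa-6\kappa^2+\frac2{R^2}.
\end{gather}
Thus the heat flux and the wave equation take the form
\begin{gather}\label{q}
q=\Phi(Dy+nxy-2\sigma\kappa),\\\label{w}
2\omega(\cQ-\cP)=V_\Phi-\cR,
\end{gather}
where
\begin{equation}\nonumber
\cP=Dx+\tfrac12x^2+\Theta x,\qquad\cQ=Sy+\tfrac12y^2+2\kappa y.
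\end{equation}

As found in \cite{HDO}, the general solution of $Y_{TF}=0$ is
\begin{equation}\label{beta}
\beta=b_1(r)+b_2(r)\tau,\qquad\tau=\int\frac{dt}{a^2},
\end{equation}
and it is shear-free exactly when $b_2=0$. Wherever $b_2\neq0$, we
put $c=b_1/b_2$ and $z=\tau+c(r)$, so that
\begin{equation}\label{poles}
\sigma=\frac1{a^2z},\quad\kappa=\frac1{arb_2z},\quad
S\sigma=-\frac{c'}{a^3b_2z^3},\quad
S\kappa=-\frac{c'}{a^2rb_2^2z^3}+O(z^{-2}).
\end{equation}
If $c'\neq0$, then $S\sigma$, $S\kappa$ and
$\cR=-4S\kappa+O(z^{-2})$ have triple poles at $z=0$. These poles
drive the arguments below, although the surface $z=0$ need not lie
in the spacetime.

\section{Homogeneous Scalar Field}

Here we take $Y_{TF}=0$ and $\Phi=\Phi(t)$, with $\omega$ and $V$
unrestricted. This includes the choice $\Phi_0t^b$ of \cite{SM}.
Equations (\ref{ricci}) and (\ref{w}) give
\begin{equation}\label{hom}
\frac2{r^2}\Big[1-\Big(\frac r{\beta^2}\Big)'\Big]
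=f_1(t)+f_2(t)a^2\sigma,
\end{equation}
where $f_1=a^2[V_\Phi-6\dot H-12H^2+2\omega(\dot x+3Hx)+\omega x^2]$
and $f_2=2\omega x-4H$. Suppose that $b_2\neq0$ on some interval.
Then
\begin{equation}\label{hom2}
W(\tau,r)\equiv\frac2{r^2}-\frac{2(r/b_2^2)'}{r^2z^2}
+\frac{4c'}{rb_2^2z^3}=f_1+\frac{f_2}{z}.
\end{equation}

If $c$ is not constant, we choose radii $r_1,r_2,r_3$ with distinct
values of $c$ and with $c'(r_1)\neq0$. The determinant with rows
$(1,1/z_i,W(\tau,r_i))$ vanishes on a $\tau$-interval. Being
rational in $\tau$, it vanishes identically. But it has a triple
pole at $z_1=0$, whose coefficient is a non-zero multiple of
$c'(r_1)(1/z_3-1/z_2)\neq0$. If instead $c$ is constant, the
$r$-derivative of Eq.(\ref{hom2}) equates $4/r^3$ to a function of
$r$ divided by $z^2$. This is impossible because $z$ varies with
time.

Hence $b_2=0$ everywhere, so $\sigma=0$ and, by Eq.(\ref{q}), $q=0$.
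Both sides of Eq.(\ref{hom}) now equal a constant $6k$, which yields
\begin{gather}\label{sol1}
\beta^{-2}=1-kr^2-\frac{2\mu}{r},\\\label{sol2}
V_\Phi=6\Big(\dot H+2H^2+\frac k{a^2}\Big)
-2\omega(\dot x+3Hx)-\omega x^2,
\end{gather}
where $\mu$ is a constant. The matter variables follow from
Eq.(\ref{field}) as
\begin{align*}
\rho&=\Phi\Big[3H^2+\frac{3k}{a^2}+3Hx-\frac\omega2x^2\Big]-\frac V2,
\qquad p_\perp=p_r+\frac{3\mu\Phi}{a^2r^3},\\
p_r&=-\Phi\Big[2\dot H+3H^2+\frac{k+2\mu/r^3}{a^2}+\dot x+2Hx
+\Big(1+\frac\omega2\Big)x^2\Big]+\frac V2.
\end{align*}
We have thus proved the following.

\medskip\noindent\textbf{Result 1.} \emph{For any $\omega$ and $V$,
a homologous fluid with $\Phi=\Phi(t)$ and $Y_{TF}=0$ is shear-free
and non-dissipative. All solutions are given by Eqs.(\ref{sol1}) and
(\ref{sol2}). If the center is regular, then $\mu=0$ and the
spacetime is Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW).}
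\medskip

This solves the non-dissipative problem posed in \cite{SM} and shows
that the dissipative one has no solution, even locally.

\section{Inhomogeneous Scalar Field}

We now let $\Phi$ depend on both $t$ and $r$. Equation (\ref{q})
then no longer ties the shear to the heat flux, and the two cases
must be treated separately.

\subsection{Case 1: $q=0$}

Throughout this subsection, we assume $q=Y_{TF}=0$ and
\begin{equation}\label{hyp}
\omega\notin\{0,-\tfrac12,-1,-2\},\qquad V_\Phi=P(\Phi^\gamma),\qquad
\frac{\gamma d}{1+\omega}>-2,
\end{equation}
where $P$ is a polynomial of degree $d$ and $\gamma\neq0$ is real
($d=0$ if $V_\Phi$ is constant). For $\omega>0$, this covers every
polynomial potential, including $V=0$, and every power $\Phi^p$ with
$p>-1-2\omega$. Our aim is to prove that $\sigma'=0$.

We argue by contradiction. We first show that, if $\sigma'\neq0$,
the equations have a solution which is algebraic in the metric
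functions. We then show that no such solution can be expanded about
$z=0$. Expansion about a singular surface is familiar from the
Painlev\'e test \cite{WTC}. Here it is justified algebraically, so
no analytic continuation of the solution is assumed.

\subsubsection*{Integrability conditions}

We put $X=\Phi^\gamma$, $\cD=D+nx$ and $\cS=S+ny$. Equations
(\ref{q}), (\ref{w}) and the identity $Sx=(D+h)y$ give the system
\begin{gather}\label{A}
\cD y=2\sigma\kappa,\qquad\cS x=hy+2\sigma\kappa,\\\label{B}
\cQ-\cP=J\equiv\frac{P(X)-\cR}{2\omega},\qquad DX=\gamma xX,\qquad
SX=\gamma yX.
\end{gather}
The new operators satisfy $\cL\equiv\cS\cD=(\cD+h)\cS$. Since
$(D+2h)(\sigma\kappa)=-H\sigma\kappa$ when $Y_{TF}=0$, Eq.(\ref{A})
implies
\begin{equation}\label{L}
\cL x=2n\sigma\kappa x+(\dot h+h^2)y-2H\sigma\kappa,\qquad
\cL y=2n\sigma\kappa y+2S(\sigma\kappa).
\end{equation}
Writing $\cP=\cD x-\lambda x^2+\Theta x$ and
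$\cQ=\cS y-\lambda y^2+2\kappa y$, we obtain
\begin{align}\nonumber
\cS\cP=F_1&\equiv\lambda(nx-2h)xy+(S\sigma-2\omega\sigma\kappa)x\\
\label{G1}&\quad+(\dot h+h^2+h\Theta)y+2(\Theta-H)\sigma\kappa,\\
\label{G2}(\cD+h)\cQ=F_2&\equiv\lambda(nx-h)y^2
-2\omega\sigma\kappa y+2S(\sigma\kappa)+4\sigma\kappa^2.
\end{align}
Evaluating $\cL\cP$ in two ways leads to
\begin{equation}\label{C}
\cS(F_2-h\cQ-\cD J)=(\cD+h)F_1.
\end{equation}

\subsubsection*{Algebraic form of the problem}

Suppose that $\sigma'\neq0$ somewhere. Then $b_2c'\neq0$ at some
point $(\tau_0,r_0)$ with $r_0>0$. We replace every function by its
Taylor series at this point, which preserves the equations. Let
$K_1$ and $K_2$ be the fields of complex formal Laurent series in
$\tau-\tau_0$ and $r-r_0$, respectively, and let $K$ be the field
that they generate. It contains all the metric quantities and is
closed under $D$ and $S$.

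Elements of $K$ can be expanded in powers of $z$ as follows.
Identify $\tau\in K_1$ with the non-constant element $-c\in K_2$.
The ring $K_1\otimes_{\mathbb C(\tau)}K_2$ carries a derivation
$\delta$ equal to $d/d\tau$ on $K_1$ and to $-(1/c')d/dr$ on $K_2$.
In a ring containing $\mathbb Q$, a maximal $\delta$-stable ideal is
prime \cite{Kap}. Let $\Omega$ be the algebraic closure of the
fraction field of the corresponding quotient. We map
$K_1\otimes_{\mathbb C}K_2$ into $\Omega[[z]]$ by
\begin{equation}\nonumber
f\mapsto\sum_{j\geq0}\frac{\delta^jf}{j!}z^j\quad(f\in K_1),\qquad
g\mapsto g\quad(g\in K_2).
\end{equation}
This map sends $\tau+c$ to $z$, $\partial_\tau$ to $\partial_z$ and
$\partial_r$ to $c'(\partial_z-\delta)$.

The map is injective because $K_1\otimes_{\mathbb C}K_2$ has no
non-zero proper $\partial_\tau$-stable ideal. Indeed, take a
shortest non-zero element $\sum f_i\otimes g_i$ of such an ideal and
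normalize it so that $f_1=1$. Its derivative is shorter and so
vanishes. Then all $f_i$ are constant and the element is a unit. For
the same reason, $K$ is the fraction field of this tensor product.
Hence $K$ embeds in $\Omega((z))$. By Puiseux's theorem \cite{Wal},
its algebraic closure $\bar K$ embeds in the field of series with
fractional powers of $z$, and the derivations extend uniquely.
Non-zero elements of $K_1$ and $K_2$ have order zero in $z$, so the
pole orders in Eq.(\ref{poles}) are exact.

Next, we examine Eq.(\ref{C}) modulo the ring $K[X,x,y]$. Here
$Dx\equiv Sy\equiv\cQ\equiv\cP$, while $Dy$, $Sx$, $\cS\cQ$ and
$\cS\cD J$ are congruent to zero. Therefore
$(\partial_yF_2-S\sigma)\cP\equiv(\partial_xF_1)\cP$. Since
$\partial_xF_1-\partial_yF_2=S\sigma$, this reads
$2(S\sigma)\cP\equiv0$. As $S\sigma\neq0$, we find
\begin{equation}\label{poly}
\cP\in K[X,x,y].
\end{equation}
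In particular, the field $L=K(X,x,y)$ is closed under $D$ and $S$.

\subsubsection*{Bound on the gradient of the scalar field}

Assume for the moment that $X$ is transcendental over $K$. We call a
non-archimedean absolute value on $L$ \emph{admissible} if it is
trivial on $K$, if either $|X|<1$ or it is trivial on $K(X)$, and if
\begin{equation}\label{adm}
|Df|\leq N_x|f|,\qquad|Sf|\leq N_y|f|\qquad(f\in L),
\end{equation}
where $N_x=\max(1,|x|)$ and $N_y=\max(1,|y|)$. In this step, $O(f)$
denotes an element of absolute value at most $|f|$. Thus $J$ and all
metric quantities are $O(1)$. We show that $|x|,|y|\leq1$ for every
admissible absolute value by excluding three possibilities.

\emph{(i) $|x|>N_y$.} Here $\cQ$, and hence $\cP$, is $O(N_y^2)$, so
$F_1=O(N_y^3)$. If $|y|\geq1$, then $|F_1|=|x|^2|y|>N_y^3$. So
$|y|<1$, and Eq.(\ref{G1}) yields
\begin{equation}\nonumber
y=\frac kx+O(x^{-2}),\qquad n\lambda k=2\omega\sigma\kappa-S\sigma.
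\end{equation}
From $\cP=O(1)$ we have $Dx=-\frac12x^2+O(x)$, and so
$Dy=\frac12k+O(1/x)$. The first of Eqs.(\ref{A}) now gives
$(n+\frac12)k=2\sigma\kappa$ in $K$. This is false, since $k$ has a
triple pole at $z=0$ and $\sigma\kappa$ has a double pole.

\emph{(ii) $|y|>N_x$.} Similarly, $F_2=O(N_x^3)$, which forces
$|x|\leq1$ and
\begin{equation}\nonumber
nx-h=\frac ky+O(y^{-2}),\qquad\lambda k=2\omega\sigma\kappa.
\end{equation}
From $\cQ=O(1)$ we have $Sy=-\frac12y^2+O(y)$, and so
$S(nx-h)=\frac12k+O(1/y)$. The second of Eqs.(\ref{A}) gives
$S\sigma=2n\sigma\kappa-(n+\frac12)k$. Again, only the left side has
a triple pole.

\emph{(iii) $|x|=|y|>1$.} Equation (\ref{C}) reduces to
$\cS(xy^2)=\cD(x^2y)+O(x^3)$, i.e., $Sy-Dx=O(x)$. By Eq.(\ref{B}),
$y^2-x^2=O(x)$, and so $y=\pm x+O(1)$. The system and $S\kappa$ are
unchanged under $(S,\kappa,y)\to(-S,-\kappa,-y)$, so we may take the
upper sign. Let
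\begin{equation}\nonumber
\eta=2(H-\kappa),\qquad\xi=y-x-\eta=O(1).
\end{equation}
Then $\cD x=\cD y-\cD(\eta+\xi)=O(x)$ and $\cS x=O(x)$. Hence $Dx$
and $Sx$ both equal $-nx^2+O(x)$, and $SDx=2n^2x^3+O(x^2)$.
Equations (\ref{A})--(\ref{L}) give
\begin{gather}\label{x1}
\cL\xi=k_1x+O(1),\\\label{x2}
(D+S)\xi+x\xi=k_2+\frac{P(X)-P(0)}{2\omega}+O(\xi),
\end{gather}
where $k_1,k_2\in K$ are
\begin{align*}
k_1&=-\dot h-h^2-n(D+S+h)\eta,\\
k_2&=\frac{P(0)-\cR}{2\omega}-(D+S+h+2\kappa)\eta-\frac{\eta^2}2.
\end{align*}
Let $\mathfrak m$ denote any sum of an $O(1/x)$ term and an element
of $XK[X]$. The operators $D/x$ and $S/x$ preserve this class and
send $K$ into it. The only element of $K$ in this class is zero. In
this notation, Eq.(\ref{x2}) reads
\begin{equation}\label{x3}
(\cD+\cS)\xi=2\lambda x\xi+k_2+\mathfrak m+O(\xi).
\end{equation}

We apply $\cL$ to this equation and put $\Delta=\max(|\xi|,1/|x|)$.
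The commutator $[\cL,\cD+\cS]=h\cS\cD-\cS h\cS$ is of second order.
Thus, by Eq.(\ref{x1}), the left side becomes $O(x^2\Delta)$. On the
right side, $\cL(k_2+\mathfrak m)=x^2\mathfrak m$ and
\begin{align*}
\cL(x\xi)&=x\cL\xi+(Sx)\cD\xi+(Dx)\cS\xi+(SDx)\xi\\
&=x^2\big[k_1-n(\cD+\cS)\xi+2n^2x\xi+O(\Delta)\big]\\
&=x^2\big[k_1-nk_2+nx\xi+\mathfrak m+O(\Delta)\big].
\end{align*}
As $n\lambda\neq0$, it follows that $x\xi=k+\mathfrak m+O(\Delta)$
with $k=k_2-k_1/n$. In particular, $x\xi=O(1)$, so $\Delta=1/|x|$
and $\xi=(k+\mathfrak m)/x$. This gives $(D+S)\xi=2nk+\mathfrak m$,
and Eq.(\ref{x2}) becomes $(2n+1)k=k_2$, i.e.,
\begin{equation}\nonumber
2n^2k_2=(2n+1)k_1.
\end{equation}
Up to terms with at most a double pole at $z=0$, we have
$k_1=2nS\kappa$ and $k_2=2nS\kappa/\omega$. Hence
$2n^2=(2n+1)(n-1)$. This means $\omega=-2$, which is excluded.

\subsubsection*{Reduction to an algebraic solution}

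We now show that Eqs.(\ref{A}) and (\ref{B}) have a solution
$(X,x,y)$ in $\bar K$, possibly with $X=0$. If $X$ is algebraic over
$K$, then so are $x=DX/\gamma X$ and $y=SX/\gamma X$, and there is
nothing to prove. Otherwise, $L$ has transcendence degree two, one
or zero over $K(X)$.

In the first case, $x$ and $y$ are independent. By Eq.(\ref{poly}),
$\cP$ is a polynomial in them, of degree $e$ and with leading form
$\cP_e$. If $e\geq3$, the terms of degree $2e-1$ in Eqs.(\ref{G1})
and (\ref{G2}) give $\cP_e\partial_y\cP_e=\cP_e\partial_x\cP_e=0$,
which is impossible. So $e\leq2$, and $D$ and $S$ raise degrees by
at most one. Then $|f|=2^{\deg f}$ is admissible with $|x|>1$, which
contradicts the bound above.

In the second case, we choose a place of $L$ over $K(X)$ at which
$x$ or $y$ has a pole. Let $\zeta=1/x$ if $|x|\geq|y|$ there, and
$\zeta=1/y$ otherwise. Elements of $L$ are Puiseux series in $\zeta$
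with coefficients algebraic over $K(X)$, and
\begin{equation}\nonumber
D=D_0+\gamma xX\partial_X+(D\zeta)\partial_\zeta,
\end{equation}
where $D_0$ extends $D$ from $K$ and annihilates $X$ and $\zeta$. An
analogous formula holds for $S$. Since $D_0$, $X\partial_X$ and
$\zeta\partial_\zeta$ do not lower the order in $\zeta$, each
inequality in (\ref{adm}) need only be checked for $f=\zeta$. If
$\zeta=1/x$, the inequality for $S$ follows from Eq.(\ref{A}). Then
$Sy=O(x^2)$, so Eq.(\ref{B}) gives $Dx=O(x^2)$, which is the
inequality for $D$. If $\zeta=1/y$, the same argument applies with
$D$ and $S$ interchanged. The absolute value is therefore
admissible, and we again have a contradiction.

In the third case, we expand in Puiseux series in $X$ with
coefficients in $\bar K$. Now $D=D_0+\gamma xX\partial_X$, and
similarly for $S$, so the corresponding absolute value is
admissible. Hence $x$ and $y$ contain no negative powers of $X$.
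Their constant terms lie in $\bar K$ and solve Eqs.(\ref{A}) and
(\ref{B}) with $X=0$.

\subsubsection*{Expansion about $z=0$}

Finally, we expand the algebraic solution in powers of $z$, and $O$
and $o$ again refer to orders in $z$. In terms of $p=a^2x$ and
$s=By$, Eqs.(\ref{A}) become
\begin{equation}\label{ps}
\partial_zs+\Big(np-\frac1z-\frac{\partial_za}{a}\Big)s=\frac2{rz},
\qquad\partial_zs=c'(\partial_z-\delta)p.
\end{equation}
If $p$ had order less than $-1$, the first equation would give $s$
positive order, which contradicts the second. Thus $p=p_0/z+o(1/z)$,
and the second equation gives $s=c'p+O(1)$. The $z^{-2}$ terms of
the first equation then require $p_0(np_0-2)=0$. Moreover,
$\partial_zX=\gamma pX$, so $X$ is either zero or of order
$\gamma p_0$.

If $p_0=2/n$, then $y=y_0z^{-2}+o(z^{-2})$, where $y_0\neq0$ is the
constant term of $2c'/(nab_2)$. Hence
$\cQ=-\lambda y_0^2z^{-4}+o(z^{-4})$. But $\cP=O(z^{-2})$,
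$\cR=O(z^{-3})$ and, by (\ref{hyp}), $P(X)=o(z^{-4})$. Equation
(\ref{B}) therefore requires $\lambda=0$, i.e., $\omega=-\frac12$.

If $p_0=0$, the first of Eqs.(\ref{ps}) gives $s=-2/r+o(1)$. Then
$p=O(1)$, $P(X)=O(1)$ and $y=-2\kappa+o(1/z)$. The triple poles in
Eq.(\ref{B}) give $-2S\kappa=2S\kappa/\omega$, i.e., $\omega=-1$.

Both values are excluded, and so $\sigma'=0$ everywhere. At a
regular center $\sigma=\dot\beta/\beta=0$, so that $\sigma$ vanishes
throughout. Conversely, $\sigma=0$ implies $Y_{TF}=0$ by
Eq.(\ref{Y}). This establishes our main result.

\medskip\noindent\textbf{Result 2.} \emph{Let $\omega$ and $V$
satisfy (\ref{hyp}) and let $\Phi(t,r)$ be arbitrary. In a
non-dissipative homologous fluid with $Y_{TF}=0$, the shear depends
on time only. Consequently, a non-dissipative homologous sphere with
a regular center has zero complexity if and only if it is
shear-free.}
\medskip

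The regular center cannot be dispensed with. For
$\omega=\frac{15}2$ and $V=\frac12\Phi^4$, direct substitution shows
that
\begin{equation}\nonumber
R=t^{3/16}r,\qquad B=t^{13/16}r^{13/21},\qquad\Phi=R^{-2/3}
\end{equation}
is a solution on $r>0$ with $q=Y_{TF}=0$ and $\sigma=5/(8t)$. Some
restriction on $V$ is also needed for the conclusion $\sigma'=0$. To
see this, take $a=e^t$ and $\beta=1+R^{-2}$, for which $Y_{TF}=0$
and $\sigma'\neq0$. The condition $q=0$ is then an ordinary
differential equation for $\varphi(R)$, and along any strictly
monotonic solution Eq.(\ref{w}) defines a potential.

\subsection{Case 2: $q\neq0$}

In the presence of heat flux, Eq.(\ref{q}) only determines $q$. For
$\omega\neq0$, the general solution therefore consists of any metric
of the form (\ref{beta}) together with any solution of the
semilinear wave equation (\ref{w}). We show that the conditions at
the center and at $\Sigma$ can be met simultaneously.

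Choose smooth even functions $b_1>0$ and $b_2$ with $b_1(0)=1$ and
$b_2(0)=0$, and set $\tau(0)=0$. The last condition in
Eq.(\ref{junc}) reads
\begin{equation}\label{ode}
\frac{2\ddot a}{a}+H^2+\frac1{R^2}-\kappa^2=2\sigma\kappa
\qquad(r=r_\Sigma).
\end{equation}
Together with $\dot\tau=a^{-2}$, it determines $a(t)$ locally from
$a(0)=1$ and $\dot a(0)<0$. We take $|\dot a(0)|r_\Sigma<1/b_1(r_\Sigma)$,
so that the surface is initially untrapped.

Semilinear wave equations with smooth non-characteristic Cauchy data
have unique local solutions and finite propagation speed \cite{Sog}.
In $1+1$ dimensions, either co-ordinate can serve as time. Hence
Eq.(\ref{w}) has a solution $\varphi_\Sigma$ near $(0,r_\Sigma)$
with $\varphi_\Sigma=\varphi_e\equiv\ln\Phi_e$ and
$\varphi_\Sigma'=0$ on $\Sigma$. Let $\chi(r)$ be a cut-off
supported near $r_\Sigma$ and equal to one in a smaller
neighborhood. At $t=0$, we prescribe
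\begin{equation}\nonumber
\varphi=\varphi_e+\chi(\varphi_\Sigma-\varphi_e),\qquad
\dot\varphi=\chi\dot\varphi_\Sigma
\end{equation}
on a ball slightly larger than the star. These data are smooth at
the center and generate a smooth solution of Eq.(\ref{wave}). For a
short time, this solution coincides with $\varphi_\Sigma$ near
$\Sigma$, and so it satisfies Eq.(\ref{junc}). On the surface,
$q=-2\Phi_e\sigma\kappa$, which is positive if $b_2(r_\Sigma)<0$.

The source can be made to obey the dominant energy condition when
$\omega>\frac12$. First take $b_1=1$ and $b_2=0$, so that
Eq.(\ref{ode}) gives the flat Oppenheimer-Snyder geometry with
$\cR=3H^2$. Let $g(\ell)$ be smooth, equal to $\ell^2/2$ near
$\ell=0$ and zero for large $\ell$, with
$-\epsilon\leq g_{\ell\ell}\leq1$. Such a function exists for every
$\epsilon>0$. Put $\chi=2g/\ell^2$ with $\ell=(r_\Sigma-r)/\ell_0$.
As $\ell_0\to0$, the initial values of $\varphi-\varphi_e$, $x$,
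$y$, $Sx$ and $Sy+3H^2g_{\ell\ell}/2\omega$ tend uniformly to zero.
Equations (\ref{field}) and (\ref{w}) then give
\begin{equation}\nonumber
\frac{(\rho,\,p_r,\,p_\perp,\,q)}{3H^2\Phi_e}
=\Big(1+\frac{g_{\ell\ell}}{2\omega},\,
\frac{g_{\ell\ell}-1}{2\omega},\,-\frac1{2\omega},\,0\Big)+o(1).
\end{equation}
For $\omega>\frac12$ and small $\epsilon$, the density strictly
exceeds both $|p_r|$ and $|p_\perp|$. Replacing $b_2=0$ by
$b_2=-br^2$ changes these limits by $O(b)$. The dominant energy
condition thus holds for small $b>0$ and small $\ell_0$, and it
persists for a short time.

\medskip\noindent\textbf{Result 3.} \emph{For $\omega\neq0$, every
regular homologous geometry of zero complexity that obeys
Eq.(\ref{ode}) is, on some time interval, the interior of an SBD
star with a Vaidya exterior. For $\omega>\frac12$, these stars
include shearing, radiating ones that satisfy the dominant energy
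condition.}
\medskip

By Result 1, the scalar field of every such dissipative star is
inhomogeneous.

\section{Stability of the Complexity-free State}

In GR, a non-dissipative homologous star keeps $Y_{TF}=0$ at all
times \cite{HDO}. We now examine the same star in SBD gravity, for
arbitrary $V$ and $\omega\neq-1,-2$. We assume $q=0$ and
Eq.(\ref{junc}), but not $Y_{TF}=0$. All quantities below are
evaluated on $\Sigma$.

Since $x=y=0$ along $\Sigma$, Eqs.(\ref{q}) and (\ref{Y}) give
$\sigma=Y_{TF}=0$ there. The identity $D(SR)=-\sigma SR$ shows that
$E=SR$ is constant, and Eq.(\ref{ode}) integrates to
\begin{equation}\label{geo}
\dot R^2=E^2-1+\frac{2M}{R},\qquad\ddot R=-\frac M{R^2}.
\end{equation}
The mass $M$ is constant, so the exterior is Schwarzschild. Define
$N=R\,S(SR)+1-E^2$. Equation (\ref{ricci}) and the radial derivative
of the above identity give
\begin{equation}\label{N}
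\cR=\frac{6M}{R^3}-\frac{4N}{R^2},\qquad\dot N=-ER\,S\sigma.
\end{equation}
The wave equation and the radial derivative of Eq.(\ref{q}) reduce,
respectively, to
\begin{equation}\nonumber
2\omega Sy=-\cR,\qquad D(R\,Sy)=2E\,S\sigma=-\frac{2\dot N}{R}.
\end{equation}
Eliminating $Sy$, we obtain $n\dot N=(N/R-3M/R^2)\dot R$. Its
general solution is
\begin{equation}\nonumber
N=\frac{3M}{(n+1)R}+n^2CR^{1/n},
\end{equation}
where $C$ is a constant. On the other hand, Eqs.(\ref{Y}) and
(\ref{N}) imply
\begin{equation}\nonumber
SY_{TF}=-(D+3H)S\sigma=\frac{D(R^2\dot N)}{ER^3}.
\end{equation}
Using Eq.(\ref{geo}) and $D_R=\partial_r/R'=S/E$, we arrive at
\begin{equation}\label{law}
D_RY_{TF}=\frac1{E^2R^5}\left\{\frac{3M^2}{\omega+2}
+CR^{\frac{\omega+2}{\omega+1}}
\big[(\omega+3)M+(\omega+2)(E^2-1)R\big]\right\}.
\end{equation}
The braces contain three distinct powers of $R$, and the constant
term is non-zero if $M\neq0$. By Descartes' rule of signs, they
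vanish for at most two values of $R$. At any other radius,
$Y_{TF}\neq0$ immediately below the surface.

\medskip\noindent\textbf{Result 4.} \emph{For any $V$ and
$\omega\neq-1,-2$, a non-dissipative homologous star satisfying
Eq.(\ref{junc}) obeys Eq.(\ref{law}). If $M\neq0$, it can be
complexity-free at no more than two instants of its collapse.}
\medskip

If $\omega>-1$ and the collapse proceeds to $R\to0$, the first term
of Eq.(\ref{law}) dominates, whatever the potential and the value of
$C$. For $\omega=0$, Result 4 extends the obstruction to a
Schwarzschild exterior in $f(\cR)$ gravity \cite{Sen,Gos} from FLRW
interiors to all non-dissipative homologous interiors of zero
complexity.

\section{Summary}

The purpose of this work was to decide which homologous spheres can
have zero complexity in SBD theory. The condition $Y_{TF}=0$ fixes
the form of the metric just as in GR, but the wave equation imposes
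a further constraint. Its consequences are the following.
\begin{itemize}
\item With a homogeneous scalar field, both problems posed in
\cite{SM} are solved for every potential. There is no dissipative
solution, and the only regular spheres are FLRW.
\item With an arbitrary scalar field and under (\ref{hyp}), a
regular non-dissipative homologous sphere is complexity-free exactly
when it is shear-free. This proves the link between shear and
complexity suggested in \cite{SM}.
\item Regular radiating stars of zero complexity exist, but only
with an inhomogeneous scalar field.
\item A non-dissipative homologous star of non-zero mass with the
Schwarzschild exterior cannot remain complexity-free over any
interval of its collapse.
\end{itemize}

We have not settled whether the equivalence in Result 2 holds for
couplings and potentials outside (\ref{hyp}). The stars of Result 3
are local in time and have no prescribed equation of state, and
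Result 4 assumes a constant exterior scalar field. Results 1 and 2
do not depend on the exterior.

\end{document}
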